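\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sH}{\mathscr H}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sym}{\operatorname{Sym}}

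\title[The Hodge filtration with Schubert support]{The Hodge filtration on local cohomology with support in Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hodge filtration on the local cohomology sheaves supported in any Schubert variety of an irreducible compact Hermitian symmetric space. This completes Perlman's calculation of their composition factors and weights. The filtration is cut out by bounds on the order of a section along Schubert cells, and the bounds are given by one root-theoretic formula in all types. For the Grassmannian we also find the exact generation level of the Hodge filtration in every cohomological degree, in terms of the augmented Dyck patterns of Raicu--Weyman.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The local cohomology sheaves $\sH^q_Z(\cO_X)$ of a smooth complex variety $X$ along a closed subvariety $Z$ underlie mixed Hodge modules. Their Hodge filtration $F_\bullet$ controls the Du Bois complexes of $Z$, and for a hypersurface it is equivalent to the sequence of Hodge ideals \cite{MP2}. It is known in full for few families. Among them are the generic determinant \cite{PR}, generic determinantal varieties \cite{P1}, and semi-invariant hypersurfaces in multiplicity-free spaces \cite{LY}. These calculations decompose the modules under a large reductive group, which is not available for most Schubert varieties.

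For Schubert varieties, Perlman \cite{P2} lifted Kempf's Grothendieck--Cousin complex \cite{Ke} to mixed Hodge modules. He deduced the composition factors and the weight filtration of local cohomology on the Grassmannian \cite[Theorem 1.1]{P2}, and recently on all compact Hermitian symmetric spaces \cite{P3}. These theorems give the level at which $F_\bullet$ starts on each composition factor. They do not say which sections lie in $F_p$, or at which level $F_\bullet$ is generated. We answer the first question for all of these spaces, and the second for the Grassmannian.

\begin{theoremA}
Let $Z$ be a Schubert variety in an irreducible compact Hermitian symmetric space $X$. Then $\sH^q_Z(\cO_X)$ has a canonical direct sum decomposition such that, on each summand, $F_p$ is an explicit intersection of steps of the Kashiwara--Malgrange filtrations along Schubert cells. If $X$ is a Grassmannian, the generation level of $F_\bullet$ is the largest level at which it starts on a composition factor.
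\end{theoremA}

The precise statements are Theorems \ref{main} and \ref{level}. The proofs are organized as follows.
\begin{itemize}
\item In Section \ref{sec:cone} we treat local cohomology along a localized cone. If the cotangent space at the vertex has multiplicity one in the characteristic cycle, then the weight in which it occurs gives a sharp bound on the order of the sections of $F_p$.
\item In Section \ref{sec:herm} we compute these multiplicities and weights for the terms of the Grothendieck--Cousin complex, and prove Theorem \ref{main}.
\item In Section \ref{sec:grass} we prove Theorem \ref{level}. The upper bound comes from Frobenius splitting, and the lower bound from the Fourier transform. We then specialize to varieties of matrices.
\end{itemize}

\subsection{Statement of results}\label{sec:state}
Let $G$ be a simple adjoint group, and let $T\subset B\subseteq P$ be a maximal torus, a Borel subgroup, and a maximal parabolic subgroup with abelian unipotent radical. Set $X=G/P$ and $d=\dim X$. We write $\mf h\subset\mf b=\mf h\oplus\mf n\subset\mf g$ for the Lie algebras of $T,B,G$, and $\rho$ for the half sum of the positive roots.

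Let $\mc R\subset\mf h$ be the Weyl group orbit of the fundamental coweight $\varpi^\vee$ of $P$. An element $b=w\varpi^\vee$ of $\mc R$ determines a fixed point $x_b=wP$, a Schubert cell $O_b=Bx_b$, and a Schubert variety $Z_b=\overline{O_b}$. We write $c(b)$ for the codimension of $Z_b$, $\Lambda_b\subset T^*X$ for its conormal variety, and $\cL_b$ for its intersection cohomology $\D_X$-module. The notation $b\le v$ means $Z_b\subseteq Z_v$.

The eigenvalues of $\operatorname{ad}b$ are $-1,0,1$, with eigenspaces $\mf u_b^-,\mf l_b,\mf u_b$. The map $x\mapsto e^xx_b$ identifies $\mf u_b^-$ with an open set $U_b\subset X$, and $\mf n\cap\mf u_b^-$ with $O_b$. Thus
$$
U_b=O_b\times S_b,\qquad\text{where}\quad S_b=\bigoplus_{\gamma\in\Psi_b}\mf g_{-\gamma},\quad \Psi_b=\{\gamma>0\mid\gamma(b)=1\}.
$$
For a $B$-equivariant $\D_X$-module $\cM$, the Euler vector field of the factor $S_b$ acts semisimply on $\Gamma(U_b,\cM)$, with integer eigenvalues. The eigenvectors with eigenvalue at least $e$ span a $\C[U_b]$-submodule. Let $V_b^e\cM\subseteq\cM$ be the sheaf of sections whose restriction to $U_b$ lies in the corresponding subsheaf. Up to a shift of indices, this is the Kashiwara--Malgrange filtration along $O_b$. For example, $V^e_b\cO_X$ consists of the functions vanishing to order at least $e$ along $O_b$.

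Two distinct roots are \emph{strongly orthogonal} if neither their sum nor their difference is a root. Go through $\Psi_b$ in order of increasing height, and keep a root if it is strongly orthogonal to all roots kept so far. Call the resulting set $\Gamma_b$. Ties do not matter, since roots of $\Psi_b$ of equal height are strongly orthogonal. For $v\in\mc R$ we define
$$
\mc C(v)=\Big\{b\in\mc R\;\Big|\; b-v=\sum_{\gamma\in\Omega}\gamma^\vee\text{ for some }\Omega\subseteq\Gamma_b\Big\}.
$$
For $b\in\mc C(v)$ the subset $\Omega=\Omega(v,b)$ is unique. Writing $|\gamma|=\rho(\gamma^\vee)$, we set
$$
h(v,b)=\sum_{\gamma\in\Omega(v,b)}\left\lfloor\frac{|\gamma|}{2}\right\rfloor,\qquad \sigma(v,b)=h(v,b)-c(b).
$$

\begin{theorem}\label{main}
Let $a\in\mc R$ and $q\ge0$. For $v\le a$ with $c(v)=q$, let $\cQ_{a,v}$ be the image of the natural map $\sH^q_{Z_v}(\cO_X)\to\sH^q_{Z_a}(\cO_X)$. Then $\sH^q_{Z_a}(\cO_X)=\bigoplus_v\cQ_{a,v}$ as mixed Hodge modules, and the following hold for every $p\in\mathbb Z$.
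\begin{enumerate}
\item The Hodge filtration is
$$
F_p\cQ_{a,v}=\bigcap_{b\in\mc C(v)}V_b^{\,\sigma(v,b)-p}\cQ_{a,v}.
$$
It suffices to use those $b$ for which $\Lambda_b$ occurs in the characteristic cycle of $\cQ_{a,v}$.
\item The space $\Gamma(X,F_p\cQ_{a,v})$ is the largest $\mf b$-submodule of $\Gamma(X,\cQ_{a,v})$ all of whose weights $\mu$ satisfy
$$
\mu(b)\ge\sigma(v,b)-p\qquad\text{for all }b\in\mc C(v).
$$
\end{enumerate}
\end{theorem}

The \emph{generation level} of a nonzero filtered module $(\cM,F)$ is the least $g$ such that $F_{g+j}\cM=F_j\D_X\cdot F_g\cM$ for all $j\geq0$. Let $\mc B(a;q)$ be the set of pairs $(v,b)$ with $v\le a$, $c(v)=q$ and $b\in\mc C(v)$, such that
\begin{equation}\label{survive}
\alpha\notin\Omega(v,b)\quad\text{and}\quad v-\alpha^\vee\not\le a\qquad\text{for every simple root }\alpha\in\Gamma_b.
\end{equation}
On a Grassmannian we may view $a$ as a partition. Following \cite[Section 1.2]{P2}, let $\mc A(a;q)$ be the set of admissible augmented Dyck patterns $\mathbb D=(D_1,\dots,D_r;\mathbb B)$ in $a$, in the sense of Raicu--Weyman \cite{RW}, that have $q-c(a)$ bullets and no path of length one.

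\begin{theorem}\label{level}
Let $X=\Gr(k,n)$ and suppose that $\sH^q_{Z_a}(\cO_X)\ne0$. The generation level of its Hodge filtration is
$$
\max_{(v,b)\in\mc B(a;q)}h(v,b)\;=\;\max_{\mathbb D\in\mc A(a;q)}\ \sum_i\frac{|D_i|-1}{2}.
$$
\end{theorem}

\begin{example}
Let $X=\Gr(4,9)$ and $a=(5,4,2,2)$, as in \cite[Example 1.2]{P2}. The module $\cM=\sH^7_{Z_a}(\cO_X)=\cQ_{a,a}$ has four composition factors. They are supported in codimensions $7,10,12,14$, and the corresponding values of $h$ are $0,1,2,3$. Theorem \ref{main} reads
$$
F_p\cM=V_{(5,4,2,2)}^{-7-p}\cM\cap V_{(3,3,2,2)}^{-9-p}\cM\cap V_{(5,1,1,1)}^{-10-p}\cM\cap V_{(3,1,1,1)}^{-11-p}\cM.
$$
Local cohomology is nonzero for $q=7,8,9,10,12$. By Theorem \ref{level} the generation levels are $3,5,1,4,3$, respectively.\hfill$\diamond$
\end{example}

The next example shows that Theorem \ref{main}(2) cannot be extended to all flag varieties.

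\begin{example}
Let $x$ be the $B$-fixed point of $X=\operatorname{SL}_3/B$. Then $H^3_x(X,\cO_X)$ is a Verma module, and $F_\bullet$ is the Poincar\'e--Birkhoff--Witt filtration on a highest weight vector $m$. The vector $e_{-\alpha_1}e_{-\alpha_2}m$ is not in $F_1$, but every weight of the $\mf b$-module that it generates is a weight of $F_1$. So no condition on weights defines $F_1$.\hfill$\diamond$
\end{example}

\section{The Hodge filtration along a localized cone}\label{sec:cone}

\subsection{Mixed Hodge modules}
We use left $\D$-modules. The Hodge filtration of $\cO_X$ jumps at $0$, and $F_p(\cM(j))=F_{p-j}\cM$. We write $\CC$ for the characteristic cycle. The following facts are from \cite{S1,S2}.

Morphisms are strict for $F$ and $W$. The sheaf $\gr^F\cM$ on $T^*X$ is Cohen--Macaulay of dimension $\dim X$, and its $\mc Ext$-dual computes $\gr^F$ of the dual module $\mathbf D\cM$. If $\cM$ is pure of weight $w$, then $\mathbf D\cM\cong\cM(w)$.

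If $O\subseteq X$ is smooth and closed of codimension $c$, then $\sH^c_O(\cO_X)$ has weight $\dim X+c$, and its $\gr^F$ is a line bundle on the conormal bundle, generated in degree $0$. More generally, on the Tate twist of weight $w$ of the intersection cohomology module of a variety $Z\subseteq X$, the Hodge filtration starts at level
\begin{equation}\label{start}
(\dim X+\operatorname{codim}Z-w)/2.
\end{equation}

\subsection{A deformation of the associated graded module}
Let $S$ be a vector space with coordinates $x_1,\dots,x_N$, and let $\xi_i$ be the symbol of $\partial/\partial x_i$. Let $Z\subseteq S$ be closed and irreducible of codimension $c$, and let $f$ be a polynomial such that $O=Z\cap\{f\ne0\}$ is smooth and nonempty. Set $M=\Gamma(S,\sH^c_O(\cO_S))$, and consider the irreducible variety
$$
\mathbb L=\{(x,\xi,s)\in O\times S^*\times\C\mid \xi-s\,d\log f\text{ vanishes on }T_xO\},
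$$
with closure $\overline{\mathbb L}$ in $S\times S^*\times\C$. The proof of the next lemma recovers $F_\bullet M$ by specializing the $V$-filtration of a graph embedding, as in \cite{MP1,DY}. Its last assertion is due to Ginsburg \cite{Gi}.

\begin{lemma}\label{deform}
There is a finitely generated graded $\C[\overline{\mathbb L}]$-module $\widetilde M$, torsion-free of rank one, such that $\widetilde M/s\widetilde M\cong\gr^FM$. If $Z$ is a cone and $f$ is homogeneous, then $\widetilde M$ and this isomorphism are also graded by the Euler degree, for which $\deg x_i=1$, $\deg\xi_i=-1$ and $\deg s=0$. In all cases $\CC(M)$ is the cycle of the scheme $\overline{\mathbb L}\cap\{s=0\}$.
\end{lemma}

\begin{proof}
The direct image of $M$ under the graph embedding $t=f(x)$ is $M'=M[s]f^s$, where $s=-\partial_tt$. We index its Hodge filtration as $F_pM'=\bigoplus_j\partial_t^j(F_{p-j}M\cdot f^s)$. Let $V^\alpha$ be its $V$-filtration along $t=0$, with $\partial_tt-\alpha$ nilpotent on $\gr_V^\alpha$. The maps
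\begin{equation}\label{saito}
\partial_t:F_{p-1}\gr_V^{\alpha+1}\to F_p\gr_V^\alpha\quad(\alpha<0),\qquad t:F_pV^\alpha\to F_pV^{\alpha+1}\quad(\alpha\ge0)
\end{equation}
are bijective. For $\alpha\neq0$ this holds for every mixed Hodge module \cite[Section 3.2]{S1}. The case $\alpha=0$ follows because $t$ is invertible on $M'$, so that the variation map $t:\gr_V^0\to\gr_V^1$ underlies an isomorphism of mixed Hodge modules.

Setting $s=0$ gives an exact sequence $0\to F_{p-1}M'\xrightarrow{\partial_t}F_pM'\to F_pM\to0$. By the first bijection in (\ref{saito}), it remains exact when the first two terms are replaced by $F_{p-1}V^1$ and $F_pV^0$. By the second, we obtain
$$
0\longrightarrow F_{p-1}V^0\xrightarrow{\ s\ }F_pV^0\longrightarrow F_pM\longrightarrow0.
$$
Hence $\widetilde M=\gr^FV^0$ satisfies $\widetilde M/s\widetilde M\cong\gr^FM$. It is finitely generated over $\C[x,\xi,s]$ by the graded Nakayama lemma.

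The second bijection also shows that $t$, which acts on $\widetilde M$ as $f$, is injective on $\widetilde M$. So $\widetilde M$ embeds in $\widetilde M_f=(\gr^FM)_f[s]$, on which $\xi_i$ acts as $\xi_i+s\,\partial_i(f)/f$. This localization is a line bundle on $\mathbb L$, so $\widetilde M$ is torsion-free of rank one on $\overline{\mathbb L}$. The formula for $\CC(M)$ follows. In the homogeneous case every step is equivariant for dilations of $S$.
\end{proof}

\subsection{The order bound}
Assume now that $Z$ is a cone and $f$ is homogeneous. Let $M=\bigoplus_{e\in\mathbb Z}M_e$ be the eigenspace decomposition for $\sum x_i\partial_i$. It is compatible with $F_\bullet$ and with all $\D$-submodules. We give $\gr^F_pM_e$ the \emph{total degree} $p+e$, so that $x_i$ and $s$ have total degree one and $\xi_i$ has total degree zero.

\begin{prop}\label{order}
Suppose that $T_0^*S$ has multiplicity one in $\CC(M)$, and that it occurs in $\CC(\gr^W_wM)$. Set $\sigma=-w/2$.
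\begin{enumerate}
\item We have $F_pM\subseteq M_{\ge\sigma-p}$ for all $p$.
\item Let $Q$ be a subquotient of $M$, with the induced filtration. If $m\in F_pQ\cap Q_{>\sigma-p}$, then the class of $m$ in $\gr^F_pQ$ vanishes at the generic point of $T_0^*S$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K=\C(\xi_1,\dots,\xi_N)$, and take tensor products over $\C[\xi]$. The $K[x]$-module $\gr^FM\otimes K$ is graded by total degree, and its localization at $(x)$ has length one. It is therefore one-dimensional over $K$, and lies in a single total degree $\sigma(M)$. The same holds for $L=\gr^W_wM$, with $\sigma(L)=\sigma(M)$.

Compute $\mathbf DL$ from a filtered free resolution of $L$ that is homogeneous for the Euler degree. This identifies $\gr^F\mathbf DL$ with $\operatorname{Ext}^N_{\C[x,\xi]}(\gr^FL,\C[x,\xi])$, up to the sign of $\xi$ and a shift of both gradings depending only on $N$. Thus $\sigma(L)+\sigma(\mathbf DL)$ depends only on $N$. Since $\mathbf DL\cong L(w)$, this number is $2\sigma(L)+w$. To evaluate it, use $H^N_0(S,\cO_S)$, which has weight $2N$ and whose $F_0$ is spanned by $(x_1\cdots x_N)^{-1}$. The value is zero, so $\sigma(M)=\sigma$. Since $\gr^FQ$ is a subquotient of $\gr^FM$, this proves (2).

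By Lemma \ref{deform}, $\overline{\mathbb L}$ contains $\{0\}\times S^*\times\{0\}$. No nonzero element of $\C[\xi]$ vanishes on $\overline{\mathbb L}$, so $\widetilde M$ embeds in $\widetilde M\otimes K$. The latter is a finitely generated graded $K[x,s]$-module whose quotient by $s$ lies in total degree $\sigma$. By Nakayama's lemma it is zero in total degrees below $\sigma$. The same is then true of $\widetilde M$ and of $\gr^FM$, which proves (1).
\end{proof}

\section{The Grothendieck--Cousin complex on a Hermitian symmetric space}\label{sec:herm}

\subsection{Schubert cells and roots}
We return to the notation of Section \ref{sec:state}. Counting roots gives $c(b)=d/2+\rho(b)$. We have $b\le v$ if and only if $b-v$ is a sum of simple coroots, and the covering relations are $v+\alpha^\vee<v$ for the simple roots $\alpha$ with $\alpha(v)=-1$ (see \cite{Pr}).

Set $\cN_v=\sH^{c(v)}_{O_v}(\cO_X)$. Its lowest weight is $d+c(v)$, and its part of that weight is $\cL_v$. By \cite[Theorem 3.1]{P2}, there is a complex of mixed Hodge modules with
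\begin{equation}\label{GC}
\mc{GC}_a^{\,q}=\bigoplus_{v\le a,\ c(v)=q}\cN_v,\qquad \mc H^q(\mc{GC}_a^\bullet)=\sH^q_{Z_a}(\cO_X),
\end{equation}
whose differentials are the connecting maps of local cohomology.

Choose root vectors with $[e_\gamma,e_{-\gamma}]=\gamma^\vee$, and set $\xi_b=\sum_{\gamma\in\Gamma_b}e_\gamma$. The construction of $\Gamma_b$ and the next lemma come from Panyushev's work on abelian ideals \cite{Pa}.

\begin{lemma}\label{dense}
We have $[\mf b\cap\mf l_b,\xi_b]=\mf n\cap\mf u_b$.
\end{lemma}

\begin{proof}
The space $[\mf h,\xi_b]$ is spanned by the $e_\gamma$ with $\gamma\in\Gamma_b$. Any other $\beta\in\Psi_b$ has the form $\gamma+\delta$, with $\gamma\in\Gamma_b$ and $\delta$ a positive root of $\mf l_b$. Suppose that $\gamma'+\delta$ is a root for a second $\gamma'\in\Gamma_b$. Roots of the abelian algebra $\mf u_b$ have nonnegative inner products, so $(\delta,\gamma')=(\gamma+\delta,\gamma')\ge0$, and likewise $(\delta,\gamma)\geq0$. Then $(\gamma+\delta,\gamma'+\delta)>0$, so $\gamma-\gamma'$ is a root, which is false. Hence $[e_\delta,\xi_b]$ is a nonzero multiple of $e_\beta$.
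\end{proof}

\subsection{Characteristic cycles and weights}
The use of a moment map to bound multiplicities in the next proof follows \cite{LW}.

\begin{prop}\label{cc}
We have $\CC(\cN_v)=\sum_{b\in\mc C(v)}[\Lambda_b]$.
\end{prop}

\begin{proof}
Embed $X$ by the fundamental representation attached to $P$, and let $p_b$ be the extremal weight coordinate with $U_b=\{p_b\ne0\}$. Scale the invariant form $\kappa$ on $\mf g$ so that the line $x_b$ has weight $\kappa(b,-)$, and use it to write $T^*U_b=\mf u_b^-\times\mf u_b$. Fix $b\le v$. Since $Z_v\cap U_v=O_v$, Lemma \ref{deform} applies to $\cN_v$ on $U_b$, with $f=p_v/p_b$.

For $\eta\in\mf b$ and $x\in\mf u_b^-$, put $\eta'=\Ad(e^{-x})\eta$. At $e^xx_b$, the vector field of $\eta$ pairs with $\xi\in\mf u_b$ to give $\kappa(\xi,\eta')$. If this point lies in $O_v$, the derivative of $\log f$ along the field is $\kappa(v,\eta)-\kappa(b,\eta')$. As $\mf b^\perp=\mf n$, the variety $\mathbb L$ is defined by $e^xx_b\in O_v$ and
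\begin{equation}\label{moment}
\Ad(e^x)(\xi+sb)-sv\in\mf n.
\end{equation}
Let $\mathbb M\supseteq\overline{\mathbb L}$ be the scheme defined by (\ref{moment}) alone. Its tangent space at $\zeta=(0,\xi_b,0)$ is given by
\begin{equation}\label{tangent}
[\dot x,\xi_b]+\dot\xi+\dot s(b-v)\in\mf n.
\end{equation}
By Lemma \ref{dense}, the solutions with $\dot s=0$ are those with $\dot x,\dot\xi\in\mf n$. So near $\zeta$ the scheme $\mathbb M\cap\{s=0\}$ is the smooth variety $\Lambda_b$. By Lemma \ref{deform}, the multiplicity of $\Lambda_b$ is one if $\zeta\in\overline{\mathbb L}$, and zero otherwise.

Suppose $\zeta\in\overline{\mathbb L}$. Since $\dim\mathbb L=d+1$, equation (\ref{tangent}) has a solution with $\dot s\ne0$. Its $\mf h$-component shows that $b-v=\sum_{\gamma\in\Gamma_b}t_\gamma\gamma^\vee$. From $\gamma(v)=1-2t_\gamma$ we get $t_\gamma\in\{0,\frac12,1\}$. Moreover
$$
0=\kappa(v,v)-\kappa(b,b)=\sum(t_\gamma^2-t_\gamma)\kappa(\gamma^\vee,\gamma^\vee),
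$$
so all $t_\gamma$ lie in $\{0,1\}$, and $b\in\mc C(v)$.

Conversely, let $b\in\mc C(v)$, and put $x=s\sum_{\gamma\in\Omega(v,b)}e_{-\gamma}$ with $s\ne0$. The copies of $\mf{sl}_2$ attached to $\Gamma_b$ commute. Computing in them gives $e^xx_b\in O_v$ and $\Ad(e^x)(\xi_b+sb)=\xi_b+sv$. Thus $(x,\xi_b,s)\in\mathbb L$, and this point tends to $\zeta$ as $s\to0$.
\end{proof}

We locate the weight of $\Lambda_b$ by a version of Jantzen's sum formula.

\begin{prop}\label{weights}
Let $b\in\mc C(v)$. Then $\Lambda_b$ occurs in $\CC(\gr^W_{d+c(v)+r}\cN_v)$, where $r$ is the number of $\gamma\in\Omega(v,b)$ with $|\gamma|$ odd. If $G$ is simply laced, then $|\gamma|$ is odd for all $\gamma\in\Gamma_b$.
\end{prop}

\begin{proof}
Fix $b$. Define $r(v)\geq0$ by the condition that $\Lambda_b$ occurs in weight $d+c(v)+r(v)$. Put $m_v(z)=z^{r(v)}$ if $b\in\mc C(v)$, and $m_v=0$ otherwise. Let $R_{y,v}(u)$ be the polynomial counting the points of $O_v\cap S_y$ over $\mathbb F_u$, and let $j_y$ be the inclusion of $O_y$. The stalk of $j_{v*}\mathbb Q$ at $x_y$ is $H^*(O_v\cap S_y)$. This gives the usual identity in the Grothendieck group of mixed Hodge modules (see \cite{KT}):
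$$
[j_{v*}\mathbb Q^H]=\sum_{y\le v}u^{c(y)-c(v)}R_{y,v}(u^{-1})\,[j_{y!}\mathbb Q^H],
$$
where $u$ acts as the Tate twist $(-1)$. Record the multiplicity of $\Lambda_b$ in each weight, using that $j_{y!}$ is dual to $j_{y*}$. We obtain
\begin{equation}\label{dual}
m_v(z)=\sum_{y\le v}(-z)^{\rho(y-v)}R_{y,v}(z^{-2})\,m_y(z^{-1}).
\end{equation}

Let $y<v$. Points of $S_y$ with at least two nonzero root coordinates lie in $T$-orbits of dimension at least two, so they contribute a multiple of $(u-1)^2$ to $R_{y,v}$. The nonzero points of the axis $\mf g_{-\alpha}$ lie in $O_{y-\alpha^\vee}$. Hence $R_{y,v}(1)=0$, while $R'_{y,v}(1)$ is $1$ if $y-v$ is a positive coroot and $0$ otherwise. Differentiating (\ref{dual}) at $z=1$ gives
\begin{equation}\label{sum}
r(v)=\sum_y(-1)^{\rho(y-v)-1},
\end{equation}
where $y$ runs over the elements such that $b\in\mc C(y)$ and $y-v$ is a positive coroot. Each such $y-v$ is a signed sum of distinct coroots $\gamma^\vee$ with $\gamma\in\Gamma_b$.

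If $G$ is simply laced, such a sum is a coroot only when it has one term. So $r(v)=\sum_{\gamma\in\Omega(v,b)}(-1)^{|\gamma|-1}$. Taking $v=b-\gamma^\vee$ and using $r(v)\geq0$ shows that $|\gamma|$ is odd. This settles the simply laced case.

For the Lagrangian Grassmannian, $b\in\{\pm\frac12\}^n$. Match the signs of $b$ as brackets, with $+$ opening and $-$ closing. Then $\Gamma_b$ consists of the roots $\epsilon_i-\epsilon_j$ for the matched pairs and the roots $2\epsilon_i$ for the unmatched plus signs. Name the latter $\delta_1,\delta_2,\dots$ from right to left.

For the odd quadric, $b=\pm\epsilon_i$. If $b=\epsilon_i$ with $i<n$, then $\Gamma_b$ consists of $\delta_1=\epsilon_i-\epsilon_{i+1}$ and $\delta_2=\epsilon_i+\epsilon_{i+1}$. Otherwise $\Gamma_b$ is empty or consists of one simple root.

In both types $|\delta_j|\equiv j\pmod 2$, and $|\gamma|$ is odd for every other $\gamma\in\Gamma_b$. The signed sums with more than one term that are positive coroots are the $\delta_j^\vee\pm\delta_i^\vee$ with $i<j$. Such a coroot can appear in (\ref{sum}) only if $\delta_j\in\Omega(v,b)$, and then exactly one sign appears for each $i$. Together with $\delta_j^\vee$, these terms contribute $\sum_{i=0}^{j-1}(-1)^{i+j-1}$, which is $1$ for odd $j$ and $0$ for even $j$. Every other element of $\Omega(v,b)$ contributes $1$.
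\end{proof}

Since $c(b)-c(v)=\sum_{\gamma\in\Omega(v,b)}|\gamma|$, the number $r$ of Proposition \ref{weights} satisfies
\begin{equation}\label{hsigma}
h(v,b)=\frac{c(b)-c(v)-r}{2},\qquad \sigma(v,b)=-\frac{c(b)+c(v)+r}{2}.
\end{equation}

\begin{corollary}\label{ade}
If $G$ is simply laced, then $\CC(\cL_v)=[\Lambda_v]$. The composition factors of $\cN_v$ are the $\cL_b$ with $b\in\mc C(v)$. The factor $\cL_b$ has weight $d+c(v)+|\Omega(v,b)|$, and its Hodge filtration starts at level $h(v,b)$.
\end{corollary}

\begin{proof}
Only $b=v$ has $r=0$, which gives the first claim. The others follow from Propositions \ref{cc} and \ref{weights}, with (\ref{start}) and (\ref{hsigma}).
\end{proof}

This corollary is known. See \cite{BFL,BF,MS} for the characteristic cycles and \cite{CIS} for the weights.

\subsection{Splitting the cohomology}
The cancellation of Koszul complexes in the next proof is the mechanism of \cite{Hu,P2,P3}. We need it for the modules themselves, rather than for $\gr^W$.

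\begin{prop}\label{split}
We have $\sH^q_{Z_a}(\cO_X)=\bigoplus_v\cQ_{a,v}$. The module $\cQ_{a,v}$ is a subquotient of $\cN_v$, and its composition factors are the factors $\cL_b$ of $\cN_v$ that satisfy \textup{(\ref{survive})}.
\end{prop}

\begin{proof}
By (\ref{GC}), $\sH^{c(v)}_{Z_v}(\cO_X)$ is the kernel of the differential on $\cN_v$. So $\cQ_{a,v}$ is a subquotient of $\cN_v$.

Fix $b$, and let $A$ be the set of simple roots with $\alpha(b)=1$. These are the simple roots in $\Gamma_b$. The module $\cL_b$ has a projective cover $\mc P$ among regular holonomic modules smooth along the Schubert cells \cite{BGS}. The functor $E=\operatorname{Hom}(\mc P,-)$ is exact, and $\dim E(\cM)$ is the multiplicity of $\cL_b$ in $\cM$. By Proposition \ref{cc}, $E(\cN_v)$ has dimension at most one, and it vanishes unless $b\in\mc C(v)$.

The components of the differential are maps $\partial:\cN_v\to\cN_{v'}$, where $v'=v+\alpha^\vee$ and $\alpha$ is simple. We claim that $E(\partial)$ is bijective if $\alpha\in A$, and zero otherwise.

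The kernel and cokernel of $\partial$ are local cohomology modules along $O_v\cup O_{v'}$, which is an orbit of the minimal parabolic subgroup $P_\alpha$. Their composition factors therefore have $P_\alpha$-stable support. If $\alpha\in A$, then $Z_b$ is not $P_\alpha$-stable, so $E(\partial)$ is bijective.

Next suppose that $\cL_b$ occurs in both $\cN_v$ and $\cN_{v'}$. We show that $\alpha\in A$, or equivalently that $s_\alpha b>b$. If $G$ is simply laced, then $\alpha^\vee$ is a signed sum of orthogonal coroots from $\Gamma_b$, and so $\alpha\in\Gamma_b$. The other two types reduce to this case. Indeed, composition multiplicities are values of parabolic Kazhdan--Lusztig polynomials, so they depend only on the Coxeter data \cite{KT}. We may thus replace the Lagrangian Grassmannian by the variety of maximal isotropic subspaces for $\operatorname{SO}_{2n+1}$, and the odd quadric by $\mathbb P^{2n-1}$ under $\operatorname{Sp}_{2n}$. These are Hermitian symmetric spaces for $\operatorname{SO}_{2n+2}$ and $\operatorname{SL}_{2n}$, with the same Schubert cells. A simple reflection of the smaller group is either simple in the larger one, or a product of two commuting simple reflections of which at most one moves any given fixed point. So the conclusion $s_\alpha b>b$ carries over, and the claim is proved.

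By the claim, $E(\mc{GC}_a^\bullet)$ is a direct sum of complexes indexed by the $v\le a$ with $E(\cN_v)\ne0$ and $\Omega(v,b)\cap A=\emptyset$. The summand of $v$ has one line for each $v-\sum_{\alpha\in J}\alpha^\vee\le a$ with $J\subseteq A$. By the description of the order on $\mc R$, the sets $J$ that occur are all the subsets of $I=\{\alpha\in A\mid v-\alpha^\vee\le a\}$. If $I\neq\emptyset$, any element of $I$ exhibits the summand as the cone of an isomorphism, so it is exact. If $I=\emptyset$, which is condition (\ref{survive}), the summand is the single line $E(\cN_v)$.

These surviving lines are exactly the nonzero spaces $E(\cQ_{a,v})$. Hence $\bigoplus_v\cQ_{a,v}\to\sH^q_{Z_a}(\cO_X)$ becomes bijective after applying $E$. As $b$ was arbitrary, it is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{split}, it suffices to prove (1) and (2) for every mixed Hodge module subquotient $\cQ$ of $\cN_v$.

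Let $b\in\mc C(v)$. The subgroup $\exp(\mf n\cap\mf u_b^-)$ of $B$ acts on $U_b=O_b\times S_b$ by translations in the first factor, and the cocharacter $b$ acts by dilations. Hence, compatibly with $F_\bullet$,
$$
\Gamma(U_b,\cN_v)=\C[O_b]\otimes M,\qquad\Gamma(U_b,\cQ)=\C[O_b]\otimes Q.
$$
Here $M$ is the module of Section \ref{sec:cone} for the cone $Z_v\cap S_b$ and the homogeneous polynomial $p_v/p_b$, and $Q$ is a subquotient of $M$. By Propositions \ref{cc} and \ref{weights}, $T_0^*S_b$ occurs once in $\CC(M)$, in weight $d+c(v)+r-\dim O_b=c(b)+c(v)+r$. By (\ref{hsigma}), Proposition \ref{order} applies with $\sigma=\sigma(v,b)$. Its first part gives $F_p\cQ\subseteq V_b^{\sigma(v,b)-p}\cQ$.

Conversely, let $m$ be a local section that lies in $V_b^{\sigma(v,b)-p}\cQ$ for each $\Lambda_b$ occurring in $\CC(\cQ)$. Suppose that $m\in F_{p'}\cQ$ with $p'>p$. By Proposition \ref{order}(2), its class in $\gr^F_{p'}\cQ$ vanishes at the generic point of every component of the characteristic variety. The sheaf $\gr^F\cQ$ is Cohen--Macaulay, so it has no embedded components, and the class is zero. Thus $m\in F_{p'-1}\cQ$. Descending induction proves (1).

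For (2), consider a $\mf b$-submodule of $\Gamma(X,\cQ)$ whose weights satisfy the inequalities. It is $B$-stable, so its image in $\C[O_b]\otimes Q$ is stable under translations. Evaluation at $0\in O_b$ is $\mf h$-equivariant, and $b$ acts on $Q$ as the Euler operator. So the values at $0$, and hence at all points of $O_b$, lie in $Q_{\ge\sigma(v,b)-p}$. By (1), the submodule is contained in $\Gamma(X,F_p\cQ)$.

It remains to see that the weights of the $\mf b$-module $\Gamma(X,F_p\cQ)$ satisfy the inequalities. For $\cQ=\cN_v$ this follows from (1), because restriction to $U_b$ is injective and the eigenvalues of $b$ on $\C[O_b]$ are nonnegative. Davis--Vilonen \cite{DV} proved that $H^i(X,F_p\cM)=0$ for $i>0$ and every mixed Hodge module $\cM$ on a flag variety. Hence $\Gamma(X,F_p\cQ)$ is a subquotient of $\Gamma(X,F_p\cN_v)$, and the general case follows.\qed

\section{The generation level on the Grassmannian}\label{sec:grass}

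Let $X=\Gr(k,n)$. By Corollary \ref{ade} and Proposition \ref{split}, the composition factors of $\sH^q_{Z_a}(\cO_X)$ are indexed by $\mc B(a;q)$, and their Hodge filtrations start at the levels $h(v,b)$. By \cite[Theorem 1.1]{P2} they are also indexed by $\mc A(a;q)$. The factor attached to $(D_1,\dots,D_r;\mathbb B)$ has weight $d+q+r$ and support of codimension $q+\sum|D_i|$. So (\ref{start}) shows that the two maxima in Theorem \ref{level} agree. We prove that their common value bounds the generation level from above and from below.

\subsection{The upper bound}
Let $b=w\varpi^\vee$ with $w$ of minimal length. Put $\mf u=\mf u_{\varpi^\vee}$ and $\mf a=\mf u\cap w^{-1}\mf n$. The subspace $\mf a$ is $B$-stable, because $\mf u$ is abelian and $w$ sends the positive roots of the Levi factor to positive roots. Let $P_1,\dots,P_m$ be the minimal parabolic subgroups given by a reduced word for $w$. For a $B$-variety $E$, set
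$$
Y(E)=P_1\times^B\cdots\times^BP_m\times^BE.
$$
Then $Y=Y(\mathrm{pt})$ is the Bott--Samelson resolution of $Z_b$. If $\varphi:Y\to X$ is the natural map, then $Y(\mf u)=\varphi^*T^*X$. The subbundle $\mc K=Y(\mf a)$ restricts over $O_b$ to the conormal bundle. It is Singh's resolution of $\Lambda_b$ \cite{Si}.

\begin{lemma}\label{frob}
For every semiample line bundle $\mc E$ on $Y$ and every $j\geq0$, the restriction map $H^0(Y,\mc E\otimes\varphi^*\Sym^jT_X)\to H^0(Y,\mc E\otimes\Sym^j\mc K^*)$ is surjective.
\end{lemma}

\begin{proof}
Let $\mc I$ be the ideal of $Y(\mf a)$ in $Y(\mf u)$. It suffices to show that $H^1(Y(\mf u),\mc I\otimes\mc E)=0$. Applying semicontinuity on $Y$ in each degree $j$, we may work with $\operatorname{SL}_n$ in a large characteristic $\ell$.

A Frobenius splitting is \emph{canonical} if it is torus invariant and its translate by each simple root subgroup is a polynomial of degree less than $\ell$ in the parameter. By \cite[Section 7]{HT}, an equivariant embedding of a reductive group has a $B\times B$-canonical splitting compatible with all $B\times B$-orbit closures. In the space of $n\times n$ matrices, $\mf u$ and $\mf a$ are such closures. Under conjugation, a simple root subgroup acts on $\mf u$ by left multiplication alone, by right multiplication alone, or trivially. So $\mf u$ has a splitting that is $B$-canonical for conjugation and compatible with $\mf a$.

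A $B$-canonical splitting of $E$ that is compatible with a $B$-stable subvariety $E'$ induces a $B$-canonical splitting of $G\times^BE$, compatible with every $\overline{BgB}\times^BE'$ (Mathieu; see \cite[Proposition 4.1.17]{BK}). Iterating, we obtain a splitting of $Y(\mf u)$ compatible with $Y(\mf a)$ and with the preimages of the boundary divisors of $Y$.

Let $H$ be an ample effective divisor on $Y$ supported on the boundary. No boundary divisor contains $Y(\mf a)$. By \cite[Section 1.4]{BK}, for $e\gg0$ the splitting gives an injection
$$
H^1(Y(\mf u),\mc I\otimes\mc E)\hookrightarrow H^1(Y(\mf u),\mc I\otimes\mc E'),\qquad \mc E'=\mc E^{\ell^e}(H).
$$
The right side in turn injects into $H^1(Y(\mf u),\mc I\otimes(\mc E')^{\ell^i})$ for all $i$. The bundle $\mc E'$ is ample on $Y$, and $Y(\mf u)$ is closed in $Y\times\mf g$. So this group is zero for $i\gg0$, by Serre vanishing.
\end{proof}

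For determinantal varieties, the next statement is equivalent to a special case of \cite[Theorem B(2)]{KPR}. Related sheaves on $\Lambda_b$ are the subject of conjectures of Knutson--Zinn-Justin \cite{KZ}.

\begin{prop}\label{ic}
The Hodge filtration of $\cL_b$ is generated by its first nonzero step.
\end{prop}

\begin{proof}
Let $\pi:\widetilde Z\to Z_b\subseteq X$ be one of Zelevinsky's small resolutions \cite{Ze}. For a suitable reduced word, $\varphi=\pi\circ\tau$ with $\tau:Y\to\widetilde Z$ birational \cite[Section 5]{Pe}. A small resolution is a relative minimal model \cite[Section 8]{To}, so $\omega=\omega_{\widetilde Z}$ is $\pi$-nef. It is $\pi$-semiample by the basepoint-free theorem. Lemma \ref{frob}, applied to $\tau^*\omega\otimes\varphi^*\cO(t)$ for all $t\gg0$, shows that
\begin{equation}\label{onto}
\pi_*\omega\otimes\Sym^jT_X\longrightarrow\varphi_*(\tau^*\omega\otimes\Sym^j\mc K^*)
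\end{equation}
is surjective.

Let $\mc F_j$ be the graded pieces of $\omega_X\otimes\cL_b$, indexed to start at $j=0$. Since $\pi$ is small, $\cL_b$ is the direct image of the trivial Hodge module. By Saito's strictness theorem \cite{S1},
$$
\mc F_j=R^0\pi_*\big[\cdots\to\omega\otimes T_{\widetilde Z}\otimes\pi^*\Sym^{j-1}T_X\to\omega\otimes\pi^*\Sym^jT_X\big],
$$
where the Koszul complex ends in degree $0$. The composite $\tau^*T_{\widetilde Z}\to\varphi^*T_X\to\mc K^*$ vanishes over $O_b$, hence everywhere. Therefore (\ref{onto}) factors as
$$
\mc F_0\otimes\Sym^jT_X\longrightarrow\mc F_j\longrightarrow\varphi_*(\tau^*\omega\otimes\Sym^j\mc K^*),
$$
where the first map is multiplication and the second is an isomorphism over $U_b$. The sheaf $\gr^F\cL_b$ is Cohen--Macaulay with support $\Lambda_b$, so $\mc F_j$ has no nonzero section supported outside $U_b$. The second map is thus injective, and the first is surjective.
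\end{proof}

By strictness, $\gr^F\sH^q_{Z_a}(\cO_X)$ is an iterated extension of modules generated in the degrees $h(v,b)$, for $(v,b)\in\mc B(a;q)$. This proves the upper bound.

\subsection{Dual cones}
We encode $b\in\mc R$ as the word $b_1\cdots b_n$ in which $b_i=1$ if the $i$th basis vector lies in $x_b$, and $b_i=0$ otherwise. Match its letters as brackets, with $1$ opening and $0$ closing, and call a matched pair $(i,j)$ a \emph{cup}. Then $\Gamma_b$ consists of the roots $\gamma=\epsilon_i-\epsilon_j$ for the cups, and $|\gamma|=j-i$. We have $b\in\mc C(v)$ when $v$ arises from $b$ by exchanging the two letters of some cups.

For $y\le b$, put $g_{y,b}(x)=\sum_{i\le x}(y_i-b_i)$. By Lascoux--Sch\"utzenberger \cite{LS}, the Kazhdan--Lusztig polynomial $P_{y,b}$ counts labelings of the cups of $b$ by nonnegative integers, according to the sum of the labels. The labels weakly increase inwards, and a cup $(i,i+1)$ has label at most $g_{y,b}(i)$. Under any cup, the minimum of $g_{y,b}$ is attained at an innermost cup. Hence
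\begin{equation}\label{degP}
\deg P_{y,b}=\sum_{\text{cups }(i,j)\text{ of }b}\ \min_{i\le x<j}g_{y,b}(x).
\end{equation}
Let $C_{y,b}\subseteq\mf u_y$ be the fiber of $\Lambda_b$ over $x_y$. For the last part of the next lemma, see also \cite{Bra}.

\begin{lemma}\label{cones}
The following hold for $y\le b$.
\begin{enumerate}
\item $C_{y,b}$ is irreducible of dimension $c(b)+2\deg P_{y,b}$.
\item On $T^*U_y$, the module $\gr^F\cL_b$ has a graded quotient that is Cohen--Macaulay with support $\{0\}\times C_{y,b}$.
\item If $\dim(\Lambda_b\cap\Lambda_{b'})=d-1$, then one of $b,b'$ arises from the other by exchanging the letters of a single cup.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $U_y$, the variety $\Lambda_b\subset\mf u_y^-\times\mf u_y$ is stable under dilation of each factor. So $C=C_{y,b}$ is its projection to $\mf u_y$, which is the dual cone of $Z_b\cap U_y$. It is irreducible and stable under a Borel subgroup of $\operatorname{GL}_k\times\operatorname{GL}_{n-k}$. Thus it is a matrix Schubert variety, and has rational singularities \cite{HT}.

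The Fourier transform $\widehat L$ of the monodromic module $L=\Gamma(U_y,\cL_b)$ is simple, equivariant for this Borel subgroup, and has the same characteristic variety \cite{Bry}. The stabilizer of a matrix in the Borel subgroup is open in a linear space, hence connected. So $\widehat L$ is the intersection cohomology module of $C$ with trivial coefficients. The stalk of $L$ at $0$ in degree $j$ is the costalk of $\widehat L$ at $0$ in degree $j+d$, since the Koszul complex of the partial derivatives computes both. The top nonzero degrees are $2\deg P_{y,b}-\dim Z_b$ and $\dim C$, respectively. This proves (1).

By Chen--Dirks \cite[Theorem 1.4]{CD}, $\widehat L$ underlies a Hodge module whose Hodge filtration is, up to a shift, $F_p\widehat L=\bigoplus_eF_{p-e}L_e$. Its first nonzero step is the part of $\gr^FL$ of least total degree, which is a graded quotient of $\gr^FL$. Since $C$ has rational singularities, this step is isomorphic to the canonical module $\omega_C$. This proves (2).

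For (3), take a component of $\Lambda_b\cap\Lambda_{b'}$ of dimension $d-1$, and let $O_y$ be the cell under its generic point. Then $\dim(C_{y,b}\cap C_{y,b'})\geq c(y)-1$. By (1) and the degree bound for Kazhdan--Lusztig polynomials, $\dim C_{y,b}\le c(y)-1$ when $y\neq b$. If $y\ne b,b'$, the two dual cones would therefore coincide, and biduality would give $b=b'$. So we may assume $y=b$. Now (1) gives $2\deg P_{b,b'}=c(b)-c(b')-1$. The leading coefficient of $P_{b,b'}$ is then the multiplicity of $\cL_b$ in $\gr^W_{d+c(b')+1}\cN_{b'}$. By Corollary \ref{ade}, $|\Omega(b',b)|=1$.
\end{proof}

\subsection{The lower bound}
Choose $(v,b)\in\mc B(a;q)$ with $h=h(v,b)$ maximal and, subject to this, with $|\Omega(v,b)|$ maximal. Since the graded pieces of $W_\bullet$ are semisimple, $\cQ_{a,v}$ has a quotient $\cM$ that contains $\cL_b$ and whose other factors have greater weight. It suffices to show that $\gr^F\cM$ is not generated in degrees less than $h$. Call a factor $\cL_{b'}$ of $\cM$ \emph{adjacent} if $\dim(\Lambda_b\cap\Lambda_{b'})=d-1$.

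The \emph{children} of a cup are the cups nested directly inside it. A child that is neither the first nor the last is a \emph{middle} cup.

\smallskip
\emph{Step 1: each adjacent $b'$ arises from $b$ by exchanging the letters of a middle cup.}
The number $|\Omega(v,b)|$ is half the number of positions at which $v$ and $b$ differ. By Lemma \ref{cones}(3), $b$ and $b'$ differ at two positions $i_2<i_3$. Since $\cL_{b'}$ has greater weight, $|\Omega(v,b')|=|\Omega(v,b)|+1$, and $v$ differs from $b'$ at both positions. If $b'<b$, then (\ref{hsigma}) gives $h(v,b')\ge h$, contrary to the choice of $b$.

So $(i_2,i_3)$ is a cup of $b$. In $b'$ these positions carry the letters $0$ and $1$, and they lie on cups $(i_1,i_2)$ and $(i_3,i_4)$ in $\Omega(v,b')$. On the interval $[i_1,i_4]$ we therefore have
$$
b=1\,u\,1\,u'\,0\,u''\,0,\qquad b'=1\,u\,0\,u'\,1\,u''\,0,
$$
with $u,u',u''$ balanced words. By (\ref{survive}), $\Omega(v,b')$ contains no simple root, so $u$ and $u''$ are nonempty. Thus $(i_2,i_3)$ is a middle child of the cup $(i_1,i_4)$ of $b$.

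\smallskip
\emph{Step 2: there is $y\le b$ with $\dim C_{y,b'}=\dim C_{y,b}-3$ for all adjacent $b'$.}
For each cup $\delta$ of $b$ with at least three children, let $i_\delta$ be the right end of its first child and $j_\delta$ the left end of its last child. These positions are all distinct. Define $y$ by exchanging the letters of $b$ at $i_\delta$ and $j_\delta$ for every $\delta$. Then $g_{y,b}(x)$ is the number of intervals $[i_\delta,j_\delta)$ containing $x$. In particular $y\le b$.

Let $(i,j)$ be a cup of $b$. The interval $[i_\delta,j_\delta)$ contains $[i,j)$ if this cup equals or lies inside a middle child of $\delta$. Otherwise it contains neither $i$ nor $j-1$. So the minimum of $g_{y,b}$ on $[i,j)$ is attained at both $i$ and $j-1$. It equals the number of middle cups that equal or enclose $(i,j)$.

Let $b'$ be as in Step 1. Then $g_{y,b'}$ exceeds $g_{y,b}$ by one on $[i_2,i_3)$ and agrees with it elsewhere. We compare the two sums (\ref{degP}). Each of the $(i_3-i_2-1)/2$ cups in $u'$ gains one. If $(i_1,i_4)$ contributes $e$ for $b$, then $(i_2,i_3)$ contributes $e+1$. These two cups are replaced in $b'$ by $(i_1,i_2)$ and $(i_3,i_4)$, which contribute $e$ each. The other terms do not change. Hence
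$$
2\deg P_{y,b'}-2\deg P_{y,b}=i_3-i_2-3.
$$
As $c(b)-c(b')=i_3-i_2$, Lemma \ref{cones}(1) gives the claim.

\smallskip
\emph{Step 3: a quotient of $\gr^F\cM$ in degrees at least $h$.}
We work on $T^*U_y$. Put $\mc F=\gr^F\cL_b\subseteq\mc G=\gr^F\cM$, and let $\mc F\to\mc E$ be the quotient from Lemma \ref{cones}(2). Like $\mc F$, the module $\mc E$ is zero in degrees less than $h$.

Let $j:\mc U\hookrightarrow T^*U_y$ be the complement of the adjacent $\Lambda_{b'}$. On $\mc U$, the support of $\mc G/\mc F$ meets $\Lambda_b$ in codimension at least two. Since $\mc F$ is Cohen--Macaulay, both $\mc Hom(\mc G/\mc F,\mc F)$ and $\mc Ext^1(\mc G/\mc F,\mc F)$ vanish on $\mc U$. So there is a unique retraction $j^*\mc G\to j^*\mc F$, and by uniqueness it respects the grading.

By Step 2, the complement of $\mc U$ meets the support of $\mc E$ in codimension at least three. Since $\mc E$ is Cohen--Macaulay, $j_*j^*\mc E=\mc E$. We obtain a graded map $\mc G\to j_*j^*\mc F\to\mc E$ extending $\mc F\to\mc E$. It is nonzero, and it kills all elements of degree less than $h$. These elements therefore do not generate $\mc G$, and Theorem \ref{level} is proved.\qed

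\begin{remark}
We have not determined the generation level outside type $A$. It is not always the last level at which a composition factor starts. Let $f$ be a nondegenerate quadratic form in $2n-1\geq5$ variables, a local equation of the Schubert divisor in the odd quadric. The module $\cO_f/\cO$ is simple, and $F_0$ is generated by $f^{-1}$. At the origin $\sigma=-n$, so $f^{-2}\in F_1$ by Theorem \ref{main}. But $F_1\D\cdot F_0$ has no nonzero element of degree $-4$.
\end{remark}

\subsection{Application to varieties of matrices}
On the chart $U_{\varpi^\vee}$ of an ordinary, Lagrangian or orthogonal Grassmannian, Theorem \ref{main} gives the Hodge filtration on local cohomology along every rank variety of generic, symmetric or skew-symmetric matrices. We make two cases explicit.

Let $f$ be the determinant of a generic or symmetric square matrix, or the Pfaffian of a skew-symmetric matrix of even size. If $O_v$ is the open cell, then $\cN_v$ restricts to $\cO_f$, and the proof of Theorem \ref{main} applies to $\cN_v$ itself. By $P$-equivariance, each element of $\mc C(v)$ corresponds to a rank variety. Let $Z_{b_s}$ be the one along which $f$ vanishes to order $s$, and let $J_s$ be its ideal. The definition gives $\Omega(v,b_s)=\Gamma_{b_s}$, with the following data.
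$$
\begin{array}{c|c|c|c}
 &|\gamma|\text{ for }\gamma\in\Gamma_{b_s}&c(b_s)&e_s=-\sigma(v,b_s)-s\\ \hline
\text{generic}&1,3,\dots,2s-1&s^2&s(s-1)/2\\
\text{symmetric}&1,2,\dots,s&s(s+1)/2&\lfloor(s-1)^2/4\rfloor\\
\text{skew-symmetric}&1,5,\dots,4s-3&s(2s-1)&s(s-1)
\end{array}
$$
The Hodge ideals, defined by $F_p\cO_f=I_p\cdot f^{-p-1}$, are therefore intersections of symbolic powers:
$$
I_p=\bigcap_{s\ge2}J_s^{((s-1)p-e_s)}.
$$
For the generic determinant this recovers the theorem of Perlman--Raicu \cite{PR}. For the other two cases, compare \cite{LY}.

Finally, let $Z$ be the variety of $m\times n$ matrices of rank at most $r<n\le m$. The $B$-translates of $U_{\varpi^\vee}$ cover the Grassmannian, so restriction to this chart preserves generation levels. A factor of $\sH^q_Z(\cO)$ supported on the matrices of rank at most $s$ has weight $mn+r-s+q$ \cite{P1}. By Theorem \ref{level} and (\ref{start}), the generation level of a nonzero $\sH^q_Z(\cO)$ is
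$$
\frac{(m-s)(n-s)+s-r-q}{2},
$$
where $s$ is the least rank that occurs among its composition factors (compare \cite{P1}).

\end{document}
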